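# Caustics and the Melting of Bragg Peaks in Inhomogeneous Dislocation Pileups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dislocation pileup in a two-dimensional crystal is a one-dimensional crystal whose lattice constant varies with position. We determine the structure factor of the semicircular pileup, or equivalently the spectral form factor of the Gaussian $\beta$ ensemble without unfolding, for every $\beta>1$ and with no harmonic approximation. We prove that the powder average proposed by Zhang and Nelson is exact in the thermodynamic limit, and that the $m$-th Bragg peak stops diverging at exactly half the transition temperature of a uniform pileup. Below that temperature the peak is a caustic formed by the central $N^{2/3}$ dislocations, and its height grows as $N^{(1-8m^2/\beta)/3}$. We obtain its amplitude, its asymmetry and its finite-size line shape in closed form.

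## I. INTRODUCTION

Edge dislocations that share a glide plane and a Burgers vector $b$ repel one another logarithmically. In a host with Young's modulus $Y$ they form a log-gas at dimensionless inverse temperature $\beta=Yb^2/4\pi k_BT$. Zhang and Nelson [1] used harmonic elasticity to predict that a uniform pileup has Bragg peaks $S(q)\sim|q-G_m|^{\alpha_m-1}$, which stop diverging at temperatures $T_c^{(m)}$, where
$$\alpha_m=\frac{4m^2}{\beta},\qquad k_BT_c^{(m)}=\frac{Yb^2}{16\pi m^2}.\tag{1}$$
For inhomogeneous pileups they proposed an approximate "powder average" over local lattice constants. Their simulations of the semicircular pileup gave peak heights nearly independent of the number $N$ of dislocations, which they tentatively attributed to the inhomogeneity.

Much is now known about the uniform gas. Its correlations were predicted by Haldane and Forrester and computed for even $\beta$ [2,3]. Building on work of Qu and Valkó [4], Assiotis [5] proved the leading large-distance asymptotics for all $\beta$. Trunin and Huse [6] estimated the peak heights on a ring in the harmonic approximation, and Ref. [7] treats unfolded spectra similarly. For inhomogeneous gases, the exact structure factors we know of rely on the special algebra of the classical ensembles, notably at $\beta=2$ [8,9]. They do not reach the range $\beta>4$ in which the host is solid.

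We solve the inhomogeneous problem for the semicircular pileup. The positions $x_1<\dots<x_N$ have probability density
$$p(x)\propto\prod_{l<n}(x_n-x_l)^\beta\,\exp\Big(-\frac{\beta}{4N}\sum_lx_l^2\Big).\tag{2}$$
In these units the equilibrium density at $x$ is $\rho(x/N)$, with $\rho(t)=\sqrt{4-t^2}/2\pi$. The central spacing is $D=\pi$, so $G_m=2m$. We study
$$S_N(q)=\frac1N\Big\langle\Big|\sum_le^{iqx_l}\Big|^2\Big\rangle,\qquad q>0,\tag{3}$$
and write $\xi=(q-G_m)D$. We prove the following three results for every $\beta>1$ and $m\ge1$.

**(i) Powder average.** Let $K_\beta(\tau)$ be the structure factor of the infinite uniform pileup of unit density at wave vector $2\pi\tau$. If $q$ is not one of the $G_m$, or if $q=G_m$ and $\beta<8m^2$, then
$$\lim_{N\to\infty}S_N(q)=S(q)=\int_{-2}^2\rho(t)\,K_\beta\Big(\frac{q}{2\pi\rho(t)}\Big)dt<\infty.\tag{4}$$

**(ii) Transition temperatures.** Define
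$$C_m=\frac{4}{\pi\sqrt m\,(2\pi)^{\alpha_m}}\prod_{p=1}^m\frac{\Gamma(1+2p/\beta)^2}{\Gamma(1-2(p-1)/\beta)^2}.\tag{5}$$
For $\beta<8m^2$, $S(q)$ is bounded near $G_m$. For $\beta=8m^2$, $S(q)\sim2^{-1/2}C_m\ln(1/|\xi|)$ as $\xi\to0$. For $\beta>8m^2$,
$$S(q)\sim\frac{C_m\,\Gamma(\frac12-\alpha_m)}{|\xi|^{1/2-\alpha_m}}\times\begin{cases}\cos(\pi\alpha_m/2),&\xi\to0^-,\\ \sin(\pi\alpha_m/2),&\xi\to0^+.\end{cases}\tag{6}$$
The $m$-th peak therefore melts at
$$k_BT_*^{(m)}=\frac{Yb^2}{32\pi m^2}=\frac12k_BT_c^{(m)}.\tag{7}$$

**(iii) Finite pileups.** Let $L=\pi^{-1}(4N^2/m)^{1/3}$. For $\beta>8m^2$, uniformly for bounded $\xi L$,
$$S_N(q)=C_mL^{1/2-\alpha_m}\big[\Phi_{\alpha_m}(\xi L)+o(1)\big],\tag{8}$$
$$\Phi_\alpha(s)=\int_0^\infty y^{-1/2-\alpha}\cos\Big(\frac{y^3}{12}+sy+\frac\pi4\Big)dy.\tag{9}$$
At the transition $\beta=8m^2$,
$$S_N(G_m)\sim\frac{\sqrt2}{3}\,C_m\ln N.\tag{10}$$

Because the density has a maximum at the center of the pileup, each Bragg peak is a caustic. At zero temperature the line shape becomes the Airy pattern $\Phi_0=2\pi^{3/2}\mathrm{Ai}^2$. At $\xi=0$,
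$$\Phi_\alpha(0)=\tfrac13\,12^{(1-2\alpha)/6}\,\Gamma\big(\tfrac{1-2\alpha}{6}\big)\cos\tfrac{\pi(2-\alpha)}{6}>0,$$
so the peak height grows as $N^{(1-2\alpha_m)/3}$, compared with $N^{1-\alpha_m}$ in the uniform theory. In particular, $S_N(G_1)$ converges for $\beta<8$ and grows no faster than $N^{1/6}$ for $\beta\le16$. This accounts for the weak size dependence reported in Ref. [1].

These results do not follow from local universality, since the peaks are built from pairs up to $N^{2/3}$ spacings apart. In Sec. II we couple the semicircular pileup to a uniform ring. In Sec. III we compute the correlation of two dislocations at any separation by displacing all positions into the complex plane. In Sec. IV we sum these correlations and prove (i)–(iii). The appendices treat rigidity and the ends of the pileup.

## II. PILEUPS AS RANDOM MATRIX ENSEMBLES

### A. The semicircular pileup and the uniform ring

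Equation (2) is the Gaussian $\beta$ ensemble [10]. We write
$$d\mu=\rho(x/N)dx,\qquad\nu=\sum_l\delta_{x_l}-\mu,\qquad h(x)=\nu((-\infty,x]).$$
Force balance reads $\mathrm{PV}\!\int d\mu(y)/(x-y)=x/2N$ for $|x|<2N$. The equilibrium site $\gamma_j$ is defined by $\mu((-\infty,\gamma_j])=j-\frac12$.

Fix a small $\delta>0$. *Bulk labels* are those in $[\delta N,(1-\delta)N]$. The *bulk zone* is a fixed closed subinterval of $-2<x/N<2$ that contains a neighborhood of their equilibrium sites. In this zone we set $\theta(x)=\mu((-\infty,x])$. Outside it we continue $\theta'$ as a smooth positive function of $x/N$, constant near infinity. The unfolded positions and gaps are $\theta_l=\theta(x_l)$ and $g_l=\theta_{l+1}-\theta_l$.

The uniform ring has $N$ points on a circle of length $N$, with density proportional to $\prod_{l<n}|\sin\frac{\pi}{N}(\tilde\theta_l-\tilde\theta_n)|^\beta$. We label them $0=\tilde\theta_0<\dots<\tilde\theta_{N-1}<N$, starting from a uniformly chosen point, and call the gaps $\tilde g_l$. On the ring $d\mu=d\theta$, and the force law is $\mathrm{ct}(z)=\frac\pi N\cot\frac{\pi z}N$. As $N\to\infty$ the ring converges to the infinite uniform pileup, known as the $\mathrm{Sine}_\beta$ process [11].

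Throughout, $q$ lies in a compact subset of $(0,\infty)$ and
$$\sigma=\min(q^2/\beta,\,3/4).$$
We fix $\epsilon>0$ much smaller than $\sigma$. Constants $c,C$ do not depend on $N$, on labels, or on the separation scale $R$ introduced below. In an exponent $C\epsilon$, the constant $C$ is numerical.

### B. Rigidity

Appendix A shows that $H=1+\sup|h|$ satisfies
$$\langle\exp(cH^2/\ln^3N)\rangle\le2.\tag{11}$$
Fluctuations around a point $a$ are measured by
$$M(a)=1+\sup_x\frac{|h(x)-h(a)|}{(1+\min(|x-a|,N))^\epsilon}.\tag{12}$$
Put $M_j=M(x_j)$ if $x_j$ is in the bulk zone, and $M_j=\sqrt N$ otherwise. Let $B_j=\langle e^{cM_j^2}\rangle$. Appendix A also shows that, for any interval $J$ of bulk labels and $j\in J$,
$$\sum_{l\in J}B_l\le C(|J|+\sqrt N),\qquad\langle(x_{j+1}-x_j)^2\rangle\le CB_j.\tag{13}$$
On the ring, Eq. (11) holds and $B_j\le C$.

The Brascamp–Lieb inequality [12] states that $\mathrm{Var}f\le\langle\nabla f\cdot\mathsf H^{-1}\nabla f\rangle$ when the Hessian $\mathsf H$ of $-\ln p$ is positive definite. Here
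$$v\cdot\mathsf Hv\ge\beta\sum_l\frac{(v_{l+1}-v_l)^2}{(x_{l+1}-x_l)^2}+\frac\beta{2N}\sum_lv_l^2\ge c\sum_l\frac{(v\cdot\nabla g_l)^2}{(x_{l+1}-x_l)^2},$$
because $\theta''=O(1/N)$. Any Lipschitz function of the bulk gaps therefore obeys
$$\mathrm{Var}f\le C\sum_lB_l\,\|\partial f/\partial g_l\|_\infty^2.\tag{14}$$

### C. Coupling the two pileups

We now show that the two pileups can be sampled jointly so that
$$\sum_{2\delta N\le l<(1-2\delta)N}\big\langle|g_l-\tilde g_l|\big\rangle^2\le(\ln N)^C.\tag{15}$$
The tool is displacement convexity, which Erbar, Huesmann and Leblé [13] used to prove uniqueness for the infinite log-gas.

Let $U_l$ be the derivative of the logarithm of the joint density with respect to the $l$-th position. Since $\beta>1$, integration by parts gives $\sum_l\langle U_l^2+\partial_lU_l\rangle=0$. The three-body terms cancel on the line and add up to $O(N)$ on the ring. This leaves
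$$\beta(\beta-1)\sum_{l\ne n}\langle(x_l-x_n)^{-2}\rangle\le CN,$$
and the same bound with $\mathrm{ct}^2$ on the ring. We can thus choose bulk labels $l_-<2\delta N$ and $l_+>(1-2\delta)N+1$ with the following property in both systems. The two gaps $g_\pm$ that separate $\mathcal I=\{l:l_-<l<l_+\}$ from the other labels satisfy $\langle g_\pm^{-2}\rangle\le C$.

From now on we compute $U_l$ in unfolded coordinates. For $l\in\mathcal I$, define $\mathcal E_l$ by
$$U_l=\beta\sum_{n\in\mathcal I\setminus\{l\}}\frac1{\theta_l-\theta_n}-\beta\ln\frac{l-l_-}{l_+-l}+\mathcal E_l,\tag{16}$$
and let $d_l=\min(l-l_-,l_+-l)$. Suppose first that $H\le\sqrt N$ and $d_l\ge4H$. The function
$$f(y)=\frac1{\theta'(x_l)(x_l-y)}-\frac{\mathbf 1\{l_-<\theta(y)<l_+\}}{\theta_l-\theta(y)}$$
has no pole and has total variation $O(1/d_l)$, so $\int f\,d\nu=O(H/d_l)$. By force balance, $\int f\,d\mu$ cancels the external force and supplies the logarithm in Eq. (16), up to $O(H/d_l)$. The conditions $n\in\mathcal I$ and $l_-<\theta_n<l_+$ differ for $O(H)$ labels, each contributing $O(1/d_l)$. Hence $|\mathcal E_l|\le CH/d_l$.

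If $H\le\sqrt N$ and $d_l<4H$, direct summation gives $|\mathcal E_l|\le CH(\ln N+g_-^{-1}+g_+^{-1})$. In every case $|\mathcal E_l|\le C(N+|x_l|)(1+g_-^{-1}+g_+^{-1})$. Equation (11) and Hölder's inequality then give
$$\|\mathcal E_l\|_{3/2}\le(\ln N)^C/d_l.$$
The same argument works on the ring, with $\mathrm{ct}$ as the first term of $f$.

Displacement convexity of the entropy has the following consequence [14]. If two densities $p,\tilde p$ on Euclidean space have finite second moments and finite Fisher information, their optimal quadratic-cost coupling satisfies
$$\big\langle(\theta-\tilde\theta)\cdot(\nabla\ln p(\theta)-\nabla\ln\tilde p(\tilde\theta))\big\rangle\ge0.$$
We apply this to the two marginals on $\mathcal I$, and draw the remaining positions from their conditional laws. The logarithmic derivatives of the marginals are the conditional means of $U_l$ and $\tilde U_l$. With $v_l=\theta_l-\tilde\theta_l$, Eq. (16) yields
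$$\beta\sum_{\substack{l<n\\ l,n\in\mathcal I}}\Big\langle\frac{(v_n-v_l)^2}{(\theta_n-\theta_l)(\tilde\theta_n-\tilde\theta_l)}\Big\rangle\le\sum_{l\in\mathcal I}\langle v_l(\mathcal E_l-\tilde{\mathcal E}_l)\rangle\le(\ln N)^C,\tag{17}$$
since $\|v_l\|_3\le(\ln N)^C$ by Eq. (11). We keep the terms $n=l+1$ and use the Cauchy–Schwarz inequality with $\langle g_l\tilde g_l\rangle\le(\ln N)^C$. This proves Eq. (15).

## III. CORRELATIONS OF TWO DISLOCATIONS

For $a=2N\cos\varphi_a$ in the bulk zone, put
$$\rho_a=\rho(a/N),\qquad\tau_a=q/2\pi\rho_a,\qquad\Lambda_a=4\pi^2N\rho_a^3.$$
A subscript $j$ means evaluation at $a=\gamma_j$. Define the phase $\phi_j=q\gamma_j+(2/\beta-1)\tau_j\arcsin(\gamma_j/2N)$ and the Debye–Waller factor
$$\mathcal D_{jk}=\Lambda_j^{-2\tau_j^2/\beta}\Lambda_k^{-2\tau_k^2/\beta}\left|\frac{\sin\frac12(\varphi_j+\varphi_k)}{\sin\frac12(\varphi_j-\varphi_k)}\right|^{4\tau_j\tau_k/\beta}.\tag{18}$$
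With $r=k-j>0$, this is $r^{-4\tau_j\tau_k/\beta}N^{-2(\tau_j-\tau_k)^2/\beta}$ times a smooth function of $(j/N,k/N)$ that equals one on the diagonal. Since $\tau_j\ge q/2$, we have $\mathcal D_{jk}\le Cr^{-\sigma}$. Finally, define the entire function
$$A(\tau)=\lim_{N\to\infty}\Big(\frac N{2\pi}\Big)^{2\tau^2/\beta}\prod_{l=1}^{N-1}\frac{\Gamma(1+\beta l/2)^2}{\Gamma(1+\beta l/2+\tau)\,\Gamma(1+\beta l/2-\tau)}.\tag{19}$$
The $l$-th factor is $1-2\tau^2/\beta l+O(l^{-2})$, so the limit is reached at rate $O(1/N)$.

In this section we prove that for $4\delta N\le j<k\le(1-4\delta)N$ and $R/2\le r\le2R$,
$$\langle e^{iq(x_k-x_j)}\rangle=e^{i(\phi_k-\phi_j)}\mathcal D_{jk}\langle F_k\overline{F_j}\rangle+O\big(R^{-1-\sigma+C\epsilon}(B_j+B_k)\big).\tag{20}$$
Here $F_j=F(\tau_j;g_{j-R'},\dots,g_{j+R'-1})$ with $R'=\lfloor\delta R\rfloor$, and the function $F$, which depends on $R$, satisfies
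$$|F|\le CR^\epsilon,\qquad\Big|\frac{\partial F_j}{\partial g_{j+l}}\Big|\le\frac{CR^{C\epsilon}}{1+|l|},\qquad\langle F\rangle_{\rm ring}=A(\tau)+O(R^{-1+C\epsilon}).\tag{21}$$
These statements are trivial for bounded $R$, so we take $R$ large.

### A. A complex displacement field

We combine the complex translations of McBryan and Spencer [15] with Johansson's change of variables [16]. Let $\ell$ be a large constant, chosen below, and put $z_a=a+i\ell/\rho_a$. Integrating along a vertical ray, define
$$\psi_a(x)=\frac{2\tau_a}{\pi\beta}\,\mathrm{Re}\int_{z_a}^{a+i\infty}\frac{dz}{\rho(z/N)\,(z-x)}.\tag{22}$$
On this ray $|1/\rho|\le C\min(1,N/\mathrm{Im}\,z)$.

We anchor the field at the actual positions $a=x_j$ and $a'=x_k$ by setting
$$\psi=\chi(a)\chi(a')\,(\psi_{a'}-\psi_a).$$
The cutoff $0\le\chi\le1$ is a smooth function of $a/N$. It is supported in the bulk zone and equals one near all bulk equilibrium sites.

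Now move every $x_l$ to $x_l+i\psi(x_l)$. The integrand of $\langle e^{iq(x_k-x_j)}\rangle$ is holomorphic while the real parts remain ordered. Throughout the deformation it decays at infinity and vanishes on the faces $x_l=x_{l+1}$. Cauchy's theorem gives
$$\langle e^{iq(x_k-x_j)}\rangle=\big\langle e^{iq(a'-a)}e^{-q[\psi(a')-\psi(a)]}\,\mathcal J\,\mathcal W\big\rangle.\tag{23}$$
Here $\mathcal W$ is the ratio of Boltzmann factors multiplied by $\prod_l(1+i\psi'(x_l))$.

The factor $\mathcal J$ accounts for the dependence of $\psi$ on its anchors. The Jacobian matrix is block triangular, so $\mathcal J$ is the determinant of its $(j,k)$ block divided by $(1+i\psi'(a))(1+i\psi'(a'))$. By Eq. (22), both $\psi_a'(a)$ and $\frac d{da}\psi_a(a)$ are $O(N^{-1}\ln N)$. Thus $\mathcal J$ is bounded, and $\mathcal J=1+O(|a-a'|^{-1}+N^{-1}\ln N)$.

Write $\psi[x,y]=(\psi(x)-\psi(y))/(x-y)$, and let
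$$\lambda_0(t)=\ln(1+it),\qquad\lambda_1=\lambda_0-it,\qquad\lambda_2=\lambda_1-t^2/2.$$
Upon substituting $\sum_l\delta_{x_l}=\mu+\nu$ and using force balance, we find the exact identity
$$\ln\mathcal W=i\beta\!\int\!\Xi\psi\,d\nu+Q+i\big(1-\tfrac\beta2\big)\!\int\!\psi'd\mu+\frac\beta{4N}\!\int\!\psi^2d\nu+\mathcal R,\tag{24}$$
where
$$\Xi\psi(x)=\int\psi[x,y]\,d\mu(y)-\frac{x\psi(x)}{2N},$$
$$Q=\frac\beta4\iint\psi[x,y]^2d\mu\,d\mu+\frac\beta{4N}\int\psi^2d\mu=-\frac\beta2\int\psi\,(\Xi\psi)'d\mu\ \ge0,$$
and
$$\begin{aligned}\mathcal R[\psi;\mu,\nu]={}&\frac\beta2\iint\Big\{\lambda_0(\psi[x,y])\,d\nu\,d\nu+2\lambda_1(\psi[x,y])\,d\mu\,d\nu+\lambda_2(\psi[x,y])\,d\mu\,d\mu\Big\}\\&+\big(1-\tfrac\beta2\big)\int\big\{\lambda_0(\psi')\,d\nu+\lambda_1(\psi')\,d\mu\big\}.\end{aligned}\tag{25}$$

### B. Harmonic terms

The Stieltjes transform of $\mu$ is $s_0(z)=z/2N-i\pi\rho(z/N)$. Hence $\Xi$ maps $1/(z-x)$ to $-i\pi\rho(z/N)/(z-x)+1/2N$. With the Poisson kernel $P_\eta(x)=\eta/\pi(x^2+\eta^2)$, this gives
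$$\beta(\Xi\psi_a)'(x)=-2\pi\tau_aP_{\ell/\rho_a}(x-a),\qquad\beta\!\int\!\Xi\psi_a\,d\nu=2\pi\tau_a\,(P_{\ell/\rho_a}*h)(a).\tag{26}$$
For $a=x_j$ we have $h(a)-\frac12=\theta(\gamma_j)-\theta(a)$. The linear term therefore cancels the displacement of the dislocation:
$$qa+\beta\!\int\!\Xi\psi_a\,d\nu=q\gamma_j+2\pi\tau_a\Big[\tfrac12+(P_{\ell/\rho_a}*h)(a)-h(a)\Big]+O\Big(\frac{(a-\gamma_j)^2}N\Big).\tag{27}$$
Integrating $-s_0'/\rho$ along the ray gives $\int\psi_a'd\mu=(2\tau_a/\beta)\arcsin(a/2N)+O(1/N)$, which supplies the rest of $\phi_j$.

For the real terms, write $z=N(\zeta+1/\zeta)$ with $|\zeta|\ge1$ and $\mathrm{Im}\,\zeta\ge0$, and define
$$\mathcal G(z,z')=\ln\left|\frac{\zeta\zeta'-1}{\bar\zeta\zeta'-1}\right|.$$
This substitution in Eq. (22) gives $\rho(x/N)\psi_a(x)=(2\tau_a/\pi\beta)\,\mathcal G(z_a,x)$ for $|x|<2N$. The function $\mathcal G(z_a,\cdot)$ is bounded and harmonic in the upper half-plane, and it vanishes on the rest of the real axis. When both cutoffs equal one, Poisson's formula yields
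$$Q=\frac2\beta\sum_{y,y'}\pm\,\tau_y\tau_{y'}\mathcal G(z_y,z_{y'}),\qquad q[\psi(a')-\psi(a)]=\frac4\beta\sum_{y,y'}\pm\,\tau_y\tau_{y'}\mathcal G(z_y,y').\tag{28}$$
The sums run over $y,y'\in\{a,a'\}$, with the minus sign for $y\ne y'$.

Up to $O(1/N)$, we have $\mathcal G(z_a,a)=\ln(\Lambda_a/\ell)$ and $\mathcal G(z_a,z_a)=\ln(\Lambda_a/2\ell)$. The off-diagonal values of $\mathcal G$ equal $\mathcal G(a,a')+O(|a-a'|^{-1})$, and they always differ from one another by $O(1)$. Consequently
$$e^{Q-q[\psi(a')-\psi(a)]}=\mathcal D_{aa'}\,(\ell/2)^{2(\tau_a^2+\tau_{a'}^2)/\beta}\,e^{O(1/|a-a'|)},\tag{29}$$
where $\mathcal D_{aa'}$ is Eq. (18) evaluated at the anchors. The second sum in Eq. (28) is twice the first up to $O(1)$. Since $Q\ge0$, the left side of Eq. (29) is bounded for all $a,a'$ and all values of the cutoffs.

### C. Anharmonic terms

We next show that $\mathcal R$ splits into two local pieces. Let
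$$d(x)=\ell+\mathrm{dist}(x,\{a,a'\}),\qquad\Delta=d(x)+d(y)+|x-y|,\qquad M=M_j+M_k.$$
Split a test function $f$ that decays at infinity into a part near $a$ and a part near $a'$, using a partition of unity with derivative $O(1/d)$. Integrating by parts against $h-h(a)$ and $h-h(a')$ respectively gives
$$\Big|\int f\,d\nu\Big|\le CM\int\big(|f|+d\,|f'|\big)\,d^{-1+\epsilon}dx.\tag{30}$$
This bound can be applied in each variable of a kernel. We say that a kernel has *size* $E$ if its derivatives $\partial_x^u\partial_y^v$, for $u,v\in\{0,1\}$, are $O(E\,d(x)^{-u}d(y)^{-v})$.

The kernel $\psi_a[x,y]$ is Eq. (22) with $1/(z-x)$ replaced by $1/(z-x)(z-y)$. It therefore has size $\Delta^{-1+\epsilon}$, and $\lambda_p(\psi[x,y])$ has size $\Delta^{-(p+1)(1-\epsilon)}$. Each double integral in Eq. (25) is then bounded by
$$CM^2\iint\big[d(x)\,d(y)\,\Delta\big]^{-1+\epsilon}dx\,dy\le CM^2\ell^{-1+3\epsilon},\tag{31}$$
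with $C$ independent of $\ell$. The region $\Delta\ge cR$ contributes $O(M^2R^{-1+3\epsilon})$. The single integrals obey the same bounds. Also $|\psi|+d|\psi'|\le C(N/d)^\epsilon$, so $N^{-1}\int\psi^2d\nu=O(MN^{-1+2\epsilon})$.

The integrand in Eq. (23) thus has modulus $O(e^{CM^2/\sqrt\ell})$. Call a configuration *regular* if $M_j,M_k\le K\sqrt{\ln R}$. We choose $K$ large and then $\ell$ large. Irregular configurations then contribute $O(R^{-2}(B_j+B_k))$ to Eq. (23), and on regular ones $|\mathcal R|\le\epsilon\ln R$.

On a regular configuration, $|a-\gamma_j|+|a'-\gamma_k|=O(N^{2\epsilon})$ and $\theta(a')-\theta(a)=r+O(R^{2\epsilon})$. The cutoffs equal one, and $\mathcal D_{aa'}=\mathcal D_{jk}(1+O(R^{-1+C\epsilon}))$.

Near $a'$ we use the coordinate $\omega=\theta(x)-\theta(a')$, in which $d\mu=d\omega$. For $|\omega|,|\omega'|\le R'$, the kernel $\psi[x,y]$ differs from the divided difference of
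$$\psi^0(\omega)=-\frac{2\tau}{\pi\beta}\ln|\omega+i\ell|,\qquad\tau=\tau_k,$$
by a kernel of size $R^{-1+C\epsilon}$. There are three contributions to the difference:

- The other anchor gives a kernel of size $R^{-1+\epsilon}$.
- Freezing $\rho$ in Eq. (22) changes $1/\rho$ by $O((\mathrm{Im}\,z/N)^{1-\epsilon})$, which gives size $N^{-1+\epsilon}$.
- The substitutions $\rho_{a'}(x-a')=\omega+O(\omega^2/N)$ and $\tau_{a'}=\tau_k+O(N^{-1+2\epsilon})$ give size $N^{-1+C\epsilon}$.

By Eq. (30), this difference changes the local part of $\mathcal R$ by $O(R^{-1+C\epsilon})$.

These estimates identify $F$. Given $2R'$ gaps, form the points $\omega_l$ with $\omega_0=0$, and set $h^0(\omega)=l-\omega$ for $\omega_l\le\omega<\omega_{l+1}$. Let $\chi_R$ be a smooth cutoff on scale $R'$, equal to one for $|\omega|\le R'/4$ and to zero for $|\omega|\ge R'/2$. When $|h^0|\le CK\sqrt{\ln R}\,(1+|\omega|)^\epsilon$ on the support of $\chi_R$, define
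$$\ln F=\frac{2\tau^2}\beta\ln\frac\ell2+2\pi i\tau\Big(\frac12+\int\chi_RP_\ell\,h^0d\omega\Big)+\mathcal R[\psi^0;\,\chi_Rd\omega,\,\chi_Rdh^0].\tag{32}$$
Unfolding and truncating the Poisson integral in Eq. (27) costs $O(R^{-1+C\epsilon})$. At the anchor $a$ the sign of $\psi$ is reversed, which conjugates $F$. On regular configurations the integrand of Eq. (23) is therefore
$$e^{i(\phi_k-\phi_j)}\mathcal D_{jk}F_k\overline{F_j}\,\big(1+O(R^{-1+C\epsilon})\big).$$

Equation (31) gives $|F|\le CR^\epsilon$. The right side of Eq. (32) is quadratic in $h^0$. For two admissible configurations, the integration by parts behind Eq. (30) bounds the change in $\ln F$ by
$$CR^{C\epsilon}\int_{|\omega|\le R'/2}\frac{|h^0-\hat h^0|}{(1+|\omega|)^2}d\omega\le CR^{C\epsilon}\sum_l\frac{|\omega_l-\hat\omega_l|}{(1+|l|)^2}\le CR^{C\epsilon}\sum_l\frac{|g_l-\hat g_l|}{1+|l|}.$$
We extend the real and imaginary parts of $F$ to all gap sequences, preserving their bounds and their Lipschitz constants in this weighted norm. This proves Eq. (20) and the first two parts of Eq. (21).

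### D. The amplitude from the uniform ring

Let $\bar u=N^{-1}\sum_l(\tilde\theta_l-l)$. The Morris integral ([3], Chap. 4) evaluates its characteristic function:
$$\langle e^{-2\pi i\tau\bar u}\rangle_{\rm ring}=\prod_{l=1}^{N-1}\frac{\Gamma(1+\beta l/2)^2}{\Gamma(1+\beta l/2+\tau)\,\Gamma(1+\beta l/2-\tau)}.\tag{33}$$
We compute the same average with the complex displacement
$$\psi(\theta)=-\frac{2\tau}{\pi\beta}\ln\left|\frac{\sin(\pi(\theta+i\ell)/N)}{\sinh(\pi\ell/N)}\right|,$$
which leaves $\tilde\theta_0=0$ fixed.

Put $\psi\{x,y\}=(\psi(x)-\psi(y))\,\mathrm{ct}(x-y)$ and $b=\pi(\psi(x)-\psi(y))/N=O(N^{-1}\ln N)$. The logarithm of each sine changes by
$$\lambda_0(\psi\{x,y\})+\tfrac12b^2+O\big(b^2|\psi\{x,y\}|+b^4\big).$$
With distances measured along the ring, $\psi\{x,y\}$ has size $\Delta^{-1+\epsilon}$. It differs from $\psi^0[x,y]$ by a kernel of size $1/N$ on the support of $\chi_R$. The estimates of Sec. III C therefore apply with a single anchor. The last error term, and the parts of the $b^2$ term that involve $\nu$, add up to $O(M_0^2N^{-1+C\epsilon})$.

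The harmonic terms follow from the Fourier coefficients $\hat\psi_n=(\tau/\pi\beta|n|)e^{-2\pi\ell|n|/N}$, $n\ne0$. Up to $O(M_0N^{-1+C\epsilon})$ they are:

- the quadratic term $\beta\pi^2\sum_n|n||\hat\psi_n|^2=(2\tau^2/\beta)\ln(N/4\pi\ell)$;
- the shift of the observable, $(2\pi\tau/N)\sum_l\psi(\tilde\theta_l)=-(4\tau^2/\beta)\ln(N/2\pi\ell)$;
- the linear term $2\pi i\tau\big[(P_\ell*h^0)(0)-\bar h\big]$, where $\bar h=-\bar u-\frac12$ is the mean of $h^0$ around the ring.

The random phase $\bar u$ cancels, and we obtain
$$\langle e^{-2\pi i\tau\bar u}\rangle_{\rm ring}=(N/2\pi)^{-2\tau^2/\beta}\big[\langle F\rangle_{\rm ring}+O(R^{-1+C\epsilon})\big].$$
Comparison with Eqs. (19) and (33) completes the proof of Eq. (21).

For integer $\tau=m$, the $l$-th factor of Eq. (19) is $\prod_{p=1}^m(\beta l/2-p+1)/(\beta l/2+p)$. Euler's product for the gamma function then shows that Eq. (5) is $C_m=4A(m)^2/\pi\sqrt m$. As a check, $2A(1)^2=2\Gamma(1+2/\beta)^2/(2\pi)^{4/\beta}$ is the amplitude of the uniform gas found in Refs. [3,5].

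## IV. STRUCTURE FACTOR AND MELTING OF THE BRAGG PEAKS

### A. Reduction to an explicit sum

Let $S_N^w$ be Eq. (3) with weights $w_j=w(\gamma_j/N)$ inserted in the sum, where $0\le w\le1$ is smooth. We take $w_j=0$ outside $[4\delta N,(1-4\delta)N]$ and $w_j=1$ on $[5\delta N,(1-5\delta)N]$. Appendix B shows that, for large $N$,
$$\big|\sqrt{S_N}-\sqrt{S_N^w}\big|\le C\delta^{1/3},\tag{34}$$
with $C$ independent of $\delta$.

Choose a smooth $\varpi\ge0$ supported in $[\frac12,2]$, with $\sum_{R=1,2,4,\dots}\varpi(r/R)=1$ for $r\ge1$. Then $S_N^w=N^{-1}\sum_jw_j^2+\sum_RS_{N,R}$, where
$$S_{N,R}=\frac2N\mathrm{Re}\sum_{j<k}w_jw_k\,\varpi(r/R)\,\langle e^{iq(x_k-x_j)}\rangle.$$
Let $\Sigma_R$ be the same sum with the average replaced by $e^{i(\phi_k-\phi_j)}\mathcal D_{jk}A(\tau_j)A(\tau_k)$.

We need two classical bounds on a sum $\sum e^{if(j)}$ over $n$ consecutive integers [17]. It is $O(n\lambda^{1/2}+\lambda^{-1/2})$ if $|f''|\asymp\lambda$. It is $O(1)$ if $f'$ is monotone and stays away from $2\pi\mathbb Z$.

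At distance $y$ from the central label, the phase $q\gamma_j$ has second derivative of order $y/N^2$. Its first derivative at the center is $\pi q$. We bound the terms with $y\le N^{2/3}$ trivially and the others in dyadic ranges. Every sum of $e^{iq\gamma_j}$ over an interval of bulk labels is then $O(\Omega)$, where
$$\Omega=N^{2/3}\ \text{in general},\qquad\Omega=N^{1/2}\ \text{for fixed }q\notin\{G_m\}.\tag{35}$$
The second value uses the first-derivative bound near the center.

We claim that
$$|S_{N,R}-\Sigma_R|\le C\kappa_RR^{-\sigma/2}+CN^{C\epsilon}\big(N^{-\sigma}+N^{-1/2}\Omega^{1-\sigma}\big).\tag{36}$$
Here $\kappa_R=N^{-1}\sum B_j\le C$, summed over the bulk labels within $CR$ of the support of $w$. The claim holds for any smooth $0\le w\le1$ with the stated support, and its first constant does not depend on $w$.

The error term of Eq. (20) contributes $O(\kappa_RR^{-\sigma+C\epsilon})$. We split $\langle F_k\overline{F_j}\rangle$ into a covariance and a product of means.

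*Covariances.* The $p$-th derivatives of $\varpi(r/R)\mathcal D_{jk}$ in $j,k$ are $O(R^{-\sigma+\epsilon-p})$. Divide the labels $j$ smoothly into blocks of length $R$, and expand this kernel in a double Fourier series on each block. It becomes a superposition of products $c_jc_k'$ with $|c_j|,|c_k'|\le1$ and total weight $O(R^{-\sigma+\epsilon})$. The weights $w$ and the phases $\phi$ can be absorbed into $c$ and $c'$. By Eqs. (14) and (21),
$$\mathrm{Var}\sum_jc_jF_j\le CR^{C\epsilon}\sum_lB_l,$$
where $l$ runs over $O(R)$ nearby labels. By the Cauchy–Schwarz inequality, the covariances contribute $O(\kappa_RR^{-\sigma+C\epsilon})$.

*Means.* Equations (15) and (21), with Young's convolution inequality, give
$$\langle F_j\rangle=A(\tau_j)+e_j+O(R^{-1+C\epsilon}),\qquad\sum_j|e_j|^2\le CN^{C\epsilon}.$$
The $O(R^{-1+C\epsilon})$ term again contributes $O(\kappa_RR^{-\sigma+C\epsilon})$. Terms quadratic in $e$ contribute $O(N^{-1+C\epsilon}R^{1-\sigma})=O(N^{-\sigma+C\epsilon})$. In the terms linear in $e$, we first sum over the other label by parts, which gives $O(R^{-\sigma+\epsilon}\min(R,\Omega))$. Since $\sum_j|e_j|\le CN^{1/2+C\epsilon}$, these terms contribute $O(N^{-1/2+C\epsilon}\Omega^{1-\sigma})$. This proves Eq. (36).

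### B. Stationary phase at the center of the pileup

Let $c_0$ be a small constant. For $R>c_0N$, summation by parts in both labels gives
$$|\Sigma_R|\le CN^{-1-\sigma+\epsilon}\,\Omega^2.\tag{37}$$

For $R\le c_0N$ we sum over $j$ at fixed $r$. Define the odd function $X(u)$ by $\int_0^{X(u)}\rho\,dt=u$. It satisfies
$$X'(0)=\pi,\qquad X'''(0)=\pi^3/4,\qquad X'''=(3\rho'^2-\rho\rho'')/\rho^5>0.$$
With $u=(j+k-1-N)/2N$, the rapidly varying phase is
$$q(\gamma_k-\gamma_j)=qN\big[X(u+r/2N)-X(u-r/2N)\big].$$
This is $r$ times an even, uniformly convex function of $u$.

For small $c_0$ the phase changes by less than $\pi$ per label. Poisson summation then replaces $N^{-1}\sum_j$ by $\int du$ with error $O(N^{-2})$. Each $u$-derivative of the amplitude costs at most a factor $C\ln(2r)$. The method of stationary phase at $u=0$ gives
$$\Sigma_R=2\,\mathrm{Re}\sum_r\varpi(r/R)\,b_N(r)\,e^{i\Theta(r)+i\pi/4}+O(R^{-1/2}),\tag{38}$$
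where
$$\begin{aligned}\Theta(r)&=2qNX(r/2N)=\pi qr+\frac{q\pi^3r^3}{96N^2}+O(r^5/N^4),\\ b_N(r)&=\frac1\pi\sqrt{\frac8q}\,A(q/2)^2\,r^{-1/2-q^2/\beta}\Big[1+O\Big(\frac{r\ln2r}N\Big)\Big].\end{aligned}\tag{39}$$
Moreover $|b_N|+r|b_N'|\le Cr^{-1/2-\sigma}\ln2r$. The extra factor $r^{-1/2}$, which a uniform pileup lacks, is what halves the transition temperatures.

### C. The powder average

Let $c_r(\tau)$ be the average of $e^{2\pi i\tau\tilde\theta_r}$ in the infinite uniform pileup, seen from a typical point. The ring averages converge to $c_r$, by Ref. [11] and the moment bounds of Sec. II B. Put $K^{(R)}(\tau)=2\,\mathrm{Re}\sum_r\varpi(r/R)c_r(\tau)$. For fixed $R$, Eqs. (11) and (15) give
$$\lim_{N\to\infty}S_{N,R}=\int w^2\rho\,K^{(R)}(q/2\pi\rho)\,dt.$$

In Eq. (36), let $N\to\infty$, divide by $\int w^2\rho\,dt$, and shrink $w$ to a point. Using Eq. (13) to bound $\kappa_R$, we find
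$$K^{(R)}(\tau)=2A(\tau)^2\sum_r\varpi(r/R)\frac{\cos2\pi\tau r}{r^{4\tau^2/\beta}}+O(R^{-\sigma/2}),\tag{40}$$
locally uniformly for $\tau\ge q/2$.

Let $\|\tau\|$ be the distance to the nearest integer. Two summations by parts bound the sum in Eq. (40) by $CR^{1-\sigma}(1+R\|\tau\|)^{-2}$. Hence $\sum_R|K^{(R)}|\le C\|\tau\|^{\sigma-1}$, which is locally integrable. The partial sums of $1+\sum_RK^{(R)}$ are Fourier transforms of measures that increase to the mean density seen from a typical point. This series is therefore the structure factor $K_\beta\ge0$.

It remains to exchange the sum over $R$ with the limit $N\to\infty$. There are two cases.

- If $q\notin\{G_m\}$, choose $c_0$ so small that $\Theta'$ stays away from $2\pi\mathbb Z$. Equation (38) gives $\Sigma_R=O(R^{-1/2})$.
- If $q=G_m$ and $\beta<8m^2$, then $\sigma>\frac12$ and $\Sigma_R=O(R^{1/2-\sigma}\ln2R)$.

Both bounds are summable over dyadic $R$. In both cases Eq. (37) and the last term of Eq. (36) are negative powers of $N$, and there are only $O(\ln N)$ values of $R$. In both cases $\|q/2\pi\rho(t)\|^{\sigma-1}$ is also integrable on the support of $w$. Thus
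$$S_N^w\to S^w=\int w^2\rho\,K_\beta(q/2\pi\rho)\,dt.$$
Letting $\delta\to0$, with Eq. (34) and monotone convergence, proves result (i).

### D. Bragg peaks of the infinite pileup

Take $N\to\infty$ in Eqs. (36) and (38) at fixed $R$, and then sum over $R$. Uniformly for $q\ne G_m$ near $G_m$,
$$S^w(q)=\frac2\pi\sqrt{\frac8q}\,A(q/2)^2\sum_{r\ge1}\frac{\cos(\xi r+\pi/4)}{r^{1/2+q^2/\beta}}+O(1).\tag{41}$$
The prefactor tends to $C_m$, which is positive for $\beta\ge8m^2$, and $q^2/\beta=\alpha_m+O(\xi)$.

If $\alpha_m>\frac12$, the series is bounded. If $\alpha_m=\frac12$, it equals $2^{-1/2}\ln(1/|\xi|)+O(1)$. If $\alpha_m<\frac12$, we use
$$\sum_{r\ge1}r^{s-1}e^{i\xi r}\sim\Gamma(s)\,|\xi|^{-s}e^{\pm i\pi s/2}\qquad(\xi\to0^\pm),$$
which holds locally uniformly for $0<s<1$. Together with Eq. (34), this proves result (ii).

### E. Finite-size line shape

Now let $\alpha_m\le\frac12$ and let $s=\xi L$ stay bounded, so that $\sigma=\alpha_m+O(N^{-2/3})$. We discard four contributions.

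1. The errors in Eq. (36) add up to $O(1+N^{1/6-2\sigma/3+C\epsilon})$.
2. The scales $R>c_0N$ give $O(N^{1/3-\sigma+\epsilon})$, by Eq. (37).
3. For $r\asymp R$ we have $\Theta''\asymp R/N^2$, so partial sums of $e^{i\Theta}$ are $O(NR^{-1/2})$. The scales $N^{3/4}<R\le c_0N$ thus give $O(N^{1/4-3\sigma/4}\ln N)$.
4. For $R\le N^{3/4}$, replacing $b_N$ and $\Theta$ by their leading forms costs $O(1+N^{1/8-3\sigma/4}\ln N)$.

All four are $o(N^{(1-2\alpha_m)/3})$ if $\alpha_m<\frac12$, and $O(1)$ if $\alpha_m=\frac12$. What remains of $S_N^w$ is
$$C_m\sum_{R\le N^{3/4}}\sum_r\frac{\varpi(r/R)}{r^{1/2+\alpha_m}}\cos\Big(\frac{r^3}{12L^3}+\frac{sr}L+\frac\pi4\Big).\tag{42}$$
By the second-derivative bound, the terms with $r>y_0L$ contribute $O(L^{1/2-\alpha_m}y_0^{-1-\alpha_m})$ for $y_0\ge1$.

If $\alpha_m<\frac12$, the other terms form a Riemann sum for Eq. (9). Letting $N\to\infty$ and then $y_0\to\infty$ gives Eq. (8). If $\alpha_m=\frac12$ and $s=0$, Eq. (42) equals $2^{-1/2}C_m\ln L+O(1)$, which gives Eq. (10). Equation (34) transfers both statements from $S_N^w$ to $S_N$, and proves result (iii).

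## V. CONCLUSIONS

We have obtained the diffraction pattern of an inhomogeneous defect crystal from its full logarithmic Hamiltonian. The powder average is exact, but the sequence of melting transitions differs from that of a uniform pileup. Each transition temperature is halved, and the peak exponent changes from $1-\alpha_m$ to $\frac12-\alpha_m$. The two wings of a peak have the amplitude ratio $\tan(\pi\alpha_m/2)$, which quantifies the asymmetry seen in Ref. [1].

The derivation in Sec. IV applies to any fixed smooth window that equals one near the center of the pileup. Restricting a measurement to a central fraction of the dislocations in this way therefore does not restore the uniform exponents as $N\to\infty$.

Our proof covers the semicircular profile with $\beta>1$ and no Peierls potential. We expect the same exponents at any nondegenerate extremum of the dislocation density, but we have not proved this.

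## APPENDIX A: RIGIDITY ESTIMATES

We use the loop equations in the manner of Bourgade, Mody and Pain [18]. Write $\|Z\|_*$ for the smallest $t$ with $\langle e^{|Z|^2/t^2}\rangle\le2$. For $z=x+i\eta$ with $\eta>0$, let
$$s=\sum_l\frac1{z-x_l},\quad s_1=s-s_0,\quad I=-\mathrm{Im}\,s,\quad W_0=\frac\eta N-\mathrm{Im}\,s_0,\quad W=I+W_0.$$
Integration by parts along the vector field $1/(z-x_l)$ gives, for a test function $f$,
$$\Big\langle\Big[\frac\beta2s_1\Big(s+s_0-\frac zN\Big)-\Big(1-\frac\beta2\Big)s'\Big]f+\sum_l\frac{\partial_lf}{z-x_l}\Big\rangle=0.\tag{A1}$$
Choose $f=s_1^{n-1}\bar s_1^{\,n}$ and take the imaginary part. Since $\sum_l|z-x_l|^{-2}=I/\eta$,
$$\langle W|s_1|^{2n}\rangle\le C\eta^{-1}\langle I|s_1|^{2n-1}\rangle+Cn\eta^{-2}\langle I|s_1|^{2n-2}\rangle.$$

Put $Z=\eta\max(1,\eta/N)|s_1|$, and note that $I\le W\min(1,N/\eta)^2$. Under the measure weighted by $W$, the $L^{2n}$ norm of $Z$ is then at most $C\sqrt n$. From $W\le2W_0+|s_1|$ we also get $\langle W\rangle^2\le\langle W^2\rangle\le\langle W\rangle(2W_0+C/\eta)$. Hence
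$$\langle\eta We^{cZ^2}\rangle\le C(1+\eta W_0).$$
Because $W\ge W_0$, $W\ge I$ and $\eta I\le\eta W_0+Z$, we conclude that
$$\|Z\|_*\le C\ \text{ if }\eta W_0\ge c,\qquad\|\eta(I-W_0)_+\|_*\le C\ \text{ for all }z.\tag{A2}$$

To pass to $h$, we use $\pi(P_\eta*h)(x)=\int_\eta^\infty\mathrm{Re}\,s_1(x+i\eta')\,d\eta'$ and the elementary bound
$$\Big|\arctan\frac\eta u-\frac{\eta u}{u^2+\eta^2}\Big|\le\frac{C\eta^2}{u^2+\eta^2}.$$
They give
$$\Big|\pi h(x)-\int_\eta^\infty\mathrm{Re}\,s_1(x+i\eta')\,d\eta'\Big|\le C\eta\,(|s_1|+W_0).\tag{A3}$$
The product $\eta W_0$ increases with $\eta$. Choosing $\eta W_0=1$ gives $\|h(x)\|_*\le C\ln N$. The supremum of $|h|$ is within $O(1)$ of its maximum over the integers in $[-2N,2N]$, so a union bound proves Eq. (11).

In a neighborhood of the bulk zone $W_0\ge c$, and Cauchy's formula gives $\|s_1'\|_*\le C/\eta^2$ for $\eta\ge1$. Subtract Eq. (A3) at $x$ and at $a$, and use this derivative bound for $\eta'>1+|x-a|$. The result is
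$$\|h(x)-h(a)\|_*\le C\ln\big(2+\min(|x-a|,N)\big).\tag{A4}$$
For $x$ outside that neighborhood, Eq. (A4) follows from the previous paragraph. A union bound over integer $x-a$ now gives $\|M(a)\|_*\le C$ for every deterministic $a$ in the bulk zone.

The cell $[a,a+1]$ holds at most $CM(a)$ dislocations, and each has $M_j\le CM(a)$. Summing over cells gives $\sum_jB_j\le CN$, since Eq. (11) makes excursions from the bulk zone negligible. After decreasing $c$, the events $M_j>N^{1/4}$ contribute $o(1)$ to this sum. When $M_j\le N^{1/4}$, we have $|x_j-\gamma_j|\le C\sqrt N$ and $x_{j+1}-x_j\le CM_j^2$. These facts, and polynomial bounds on the moments of the $x_l$, prove Eq. (13).

On the rotation-invariant ring, take $s=\sum_l\mathrm{ct}(z-\theta_l)$, $s_0=-i\pi$ and $W_0=\pi$. Equation (A1) holds with $\mathrm{ct}$ as the vector field and without the term $z/N$. This gives Eq. (A2) for $\eta\le2N$. For larger $\eta$ it follows from Cauchy's formula, because $s_1$ is an analytic function of $e^{2\pi iz/N}$ that vanishes at zero. The rest of the argument is unchanged, with $h$ normalized to zero mean, and all the $B_j$ are equal by symmetry.

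## APPENDIX B: THE ENDS OF THE PILEUP

Constants in this appendix do not depend on $\delta$. The outermost $N^{1/3}$ dislocations change $\sqrt{S_N}$ by $o(1)$. By symmetry and the triangle inequality, Eq. (34) therefore follows from
$$\sum_{N^{1/3}<j<k\le5\delta N}\big|\langle e^{iq(x_k-x_j)}\rangle\big|\le C\varkappa N,\qquad\varkappa=C\delta^{2/3}.\tag{B1}$$

By Eq. (11), $a=x_j$ and $a'=x_k$ lie within $\varkappa N$ of $-2N$, except with probability smaller than any power of $N$. Let $\chi$ be a smooth cutoff that equals one there and vanishes beyond distance $2\varkappa N$. With $y=a'-a$, we apply Eq. (23) to
$$\psi(x)=\frac3q\,\chi(a)\chi(a')\int_\ell^{\ell+y}\frac{\eta\,d\eta}{\eta^2+(x-a')^2}.$$
For this field $\mathcal J$ is bounded, and
$$e^{-q[\psi(a')-\psi(a)]}\le C(1+y/\ell)^{-3\chi(a)\chi(a')},$$
$$\ln|\mathcal W|\le C\sum_{l,n}\psi[x_l,x_n]^2+\frac CN\sum_l\psi(x_l)^2.$$

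In the region concerned $W_0\le C\sqrt\varkappa$. Apply the second bound of Eq. (A2) at dyadic values of $\eta$. For each unit cell we obtain a variable $M^e$ with $\|M^e\|_*\le C$ such that
$$I(a'+i\eta)\le C\sqrt\varkappa+M^e\eta^{-1/2},\qquad1\le\eta\le5\varkappa N,\tag{B2}$$
for all $a'$ in that cell. For $\eta\le\eta'$, counting dislocations in dyadic shells around $a'$ then gives
$$\sum_l\frac1{|a'+i\eta-x_l|\,|a'+i\eta'-x_l|}\le\frac C{\eta'}\Big(1+\ln\frac{\eta'}\eta\Big)\big(\sqrt\varkappa+M^e\eta^{-1/2}\big).$$
Up to a constant, $\sum_{l,n}\psi[x_l,x_n]^2$ is at most the integral of the square of this expression over $\ell\le\eta\le\eta'\le\ell+y$. Also $\sum_l\psi(x_l)^2\le C\ln(1+y/\ell)\int_\ell^{\ell+y}I\,d\eta$. For large $N$ we obtain
$$\ln|\mathcal W|\le C\varkappa\ln(1+y/\ell)+C(M^e)^2/\ell+C.$$

Choose $\ell$ large and $\delta$ small. The configurations on which a cutoff differs from one are negligible, by the Cauchy–Schwarz inequality. On the others, the integrand of Eq. (23) is at most $C(1+y/\ell)^{-2}e^{C(M^e)^2/\ell}$. The sum of $(1+y/\ell)^{-2}$ over $j$ is at most $\ell I(a'+i\ell)\le C(1+M^e)$. Each unit cell contains at most $C(1+M^e)$ dislocations $k$, and there are $O(\varkappa N)$ cells. Averaging proves Eq. (B1).
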